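\documentclass[oneside,english]{amsart}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3.5cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\cl}{\mathord{\texttt{]}}}
\newcommand{\bl}{\mathord{\circ}}
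\newcommand{\define}[1]{\textbf{#1}}

\title[Medvedev degrees and the Tower of Hanoi]{Medvedev degrees of SFTs on cocompact Fuchsian groups via the Tower of Hanoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Carrasco-Vargas and Toussaint showed that on a cocompact Fuchsian group every $\Pi_1^0$ Medvedev degree is the degree of a subshift of finite type. We give a short proof which needs no analogue of Robinson's tiling. Four local rules make the rows of a hyperbolic grid execute a machine with stacks, and the Tower of Hanoi provides a machine whose set of infinite runs has a prescribed degree.
\end{abstract}

\maketitle

\section{Introduction}

Two sets of sequences have the same \define{Medvedev degree} if one algorithm turns every element of the first into an element of the second, and another does the reverse. The $\Pi_1^0$ degrees are those of the effectively closed subsets of $\{0,1\}^{\NN}$. On a finitely generated group with decidable word problem, a subshift of finite type (SFT) is effectively closed, so its degree is $\Pi_1^0$. One would like to know for which groups all of these degrees occur.

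Simpson~\cite{Simpson} proved that they all occur on $\ZZ^d$ when $d\geq 2$. Barbieri and Carrasco-Vargas~\cite{BCV} obtained the same conclusion for several other families of groups, and found SFTs of nonzero degree on the groups quasi-isometric to the hyperbolic plane $\HH$. Together with Toussaint they then proved the following theorem, of which we give a new proof.

\begin{thmx}[\cite{BCT}]\label{thm:main}
Let $G$ be a cocompact Fuchsian group. Every $\Pi_1^0$ Medvedev degree is the degree of a $G$-SFT.
\end{thmx}

The proof in~\cite{BCT}, the only earlier one we know of, builds a hyperbolic version of Robinson's tiling~\cite{Robinson}, following Margenstern~\cite{Margenstern} and Goodman-Strauss~\cite{GS}. Further layers locate computation zones in that tiling and give them a common input. The result is then carried to $G$ by a quasi-isometry invariance theorem for structures called blueprints.

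We work instead with nondeterministic machines with finitely many stacks. A \define{run} of such a machine $M$ is an infinite sequence of instructions that it can execute, starting from some state and some contents of the stacks, which may be infinite. We write $\Run(M)$ for the set of runs. Theorem~\ref{thm:main} follows at once from the next two statements.

\begin{thmx}\label{thm:tiles}
For every cocompact Fuchsian group $G$ and every stack machine $M$, there is a $G$-SFT with the same Medvedev degree as $\Run(M)$.
\end{thmx}

To prove this, we let each row of a hyperbolic grid execute one instruction. A push writes pairs of brackets on the new vertices of the next row, and a pop erases the innermost pairs. The grid is placed in $G$ in Section~\ref{sec:grid}, and the SFT is constructed in Section~\ref{sec:tiles}.

\begin{thmx}\label{thm:hanoi}
For every $\Pi_1^0$ set $P\subset\{0,1\}^{\NN}$, there is a stack machine $M$ such that $\Run(M)$ has the same Medvedev degree as $P$.
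\end{thmx}

The difficulty here is that nothing is known about the initial contents of the stacks. Our machine, described in Section~\ref{sec:hanoi}, plays the Tower of Hanoi with discs that carry the steps of a computation, and it checks this computation while it moves a tower. When it has finished moving a tower, it starts again with a taller one, which includes the disc on which the first has landed. Thus every run checks longer and longer prefixes of a single computation.

Several of the ideas come from earlier work. Kari~\cite{Kari} used the rows of a hyperbolic tiling to follow a machine that has no initial configuration, with the tape encoded by real numbers. The nonzero degree in~\cite{BCV} comes from this approach and a Turing machine of Jeandel~\cite{JeandelImmortal}. In~\cite[Question 6.4]{BCV} it is asked whether the immortal configurations of Turing machines realize all $\Pi_1^0$ degrees, and it is observed that this would give Theorem~\ref{thm:main} for the surface group of genus two. We follow that plan with a more flexible kind of machine, and do not answer the question as posed. Restarting a computation recursively between its own steps is the idea of Hooper~\cite{Hooper}; see~\cite{COT} for a small machine with a related recursion. The order in which our machine moves the discs is the classical iterative solution of the puzzle, attributed to Olive (see~\cite{AS}). Finally, describing one space inside a group by local pointers is a technique of Cohen~\cite{Cohen} and Jeandel~\cite{JeandelTL}.

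None of the theorems in these works is used below. We rely only on the simulation of a Turing machine by two stacks, and on the classical facts about Fuchsian groups recalled in Section~\ref{sec:fuchsian}.

\section{A computable grid in a Fuchsian group}\label{sec:grid}

This section contains all the geometry that we need. Throughout the paper, $\NN$ contains $0$.

\subsection{Fuchsian groups}\label{sec:fuchsian}

Fix a \define{cocompact Fuchsian group} $G$, that is, a discrete subgroup of $\operatorname{PSL}_2(\RR)$ such that $G\backslash\HH$ is compact. It is word-hyperbolic, hence finitely generated with decidable word problem~\cite{BH}. We may therefore compute with its elements and identify $G$ with $\NN$.

By Selberg's lemma~\cite{Alperin}, $G$ has a torsion-free subgroup $H$ of finite index. Then $H$ is the fundamental group of the closed orientable surface $H\backslash\HH$, of some genus $\gamma\geq2$. By Poincar\'e's polygon theorem~\cite[\S 9.8]{Beardon}, the translations which pair the opposite sides of a regular hyperbolic $4\gamma$-gon with angles $\pi/(2\gamma)$ generate a discrete cocompact group isomorphic to $H$. In the unit disc model, these translations are
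\[
z\mapsto\frac{z+\lambda\zeta^k}{\lambda\zeta^{-k}z+1}\quad(0\leq k<2\gamma),
\qquad\text{where }\zeta=e^{i\pi/(2\gamma)},\quad \lambda=\sqrt{1-\tan^2\tfrac{\pi}{4\gamma}}.
\]
From now on $H$ acts on the disc through this isomorphism. The coefficients above are algebraic, so the point $h\cdot0$ can be computed to any precision from $h\in H$. A computable orbit map plays the same role in~\cite{BCT}.

\subsection{The polar grid}

\begin{definition}
A \define{grid} is a set $V$ with two maps $V\to V$, written $v\mapsto va$ and $v\mapsto vb$, such that $vab=vba^3$ for all $v\in V$. The \define{polar grid} is
\[
\DD=\{(t,n):t\in\NN,\ n\in\ZZ/3^t\ZZ\},\qquad (t,n)a=(t,n+1),\qquad (t,n)b=(t+1,3n).
\]
\end{definition}

We think of $a$ as a step to the right and of $b$ as a step down. The relation is the one satisfied by the faces of the graph $H_3$ in~\cite{BCT}. Neither map is required to be injective or surjective.

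\begin{lemma}\label{lem:rho}
There are a finite set $F\subset G$ containing $1_G$, an integer $N$, and a computable map $\rho\colon\DD\to G$ such that for all $v\in\DD$ and $g\in G$:
\begin{enumerate}
\item $\rho(va)$ and $\rho(vb)$ belong to $\rho(v)F$;
\item $gF$ meets $\rho(\DD)$;
\item $\rho^{-1}(g)$ has at most $N$ elements, and their list can be computed from $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In polar coordinates around $0$, the hyperbolic metric $d$ is given by $dr^2+\sinh^2(r)\,d\theta^2$. For $v=(t,n)$ let
\[
z_v=\frac{3^t-1}{3^t+1}\,e^{2\pi i n/3^t},\qquad
C_v=\Bigl\{(r,\theta): t\leq \frac{r}{\log3}\leq t+1,\ \ n\leq\frac{3^t\theta}{2\pi}\leq n+1\Bigr\}.
\]
The cells $C_v$ cover the disc and have disjoint interiors, and $C_v$ contains $z_v$, $z_{va}$ and $z_{vb}$. Since $\sinh r\leq3^{t+1}/2$ on $C_v$, its diameter is at most $\log3+3\pi<11$. Its area is $\pi(2-\frac23\,9^{-t})>4$.

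Fix an integer $R\geq11$ such that every point is at distance less than $R$ from $H\cdot0$. Given $v$, approximate the numbers $d(h\cdot0,z_v)$ for all $h\in H$ in parallel, and let $\rho(v)$ be the first $h$ for which this number is found to be less than $R$. Let $F_0$ be the finite set of $h\in H$ with $d(0,h\cdot0)\leq3R$. Choose a finite set $U\subset G$ containing $1_G$ such that $gU$ meets $H$ for all $g\in G$, and put $F=UF_0$.

Property (1) follows from the triangle inequality. For (2), take $h\in gU\cap H$ and a cell $C_v$ containing $h\cdot0$. Then $\rho(v)\in hF_0\subset gF$. For (3), the fiber is empty unless $g\in H$, which is decidable because $H$ has finite index. If $v=(t,n)$ and $\rho(v)=g$, then $C_v$ lies in the ball of radius $2R$ around $g\cdot0$. Comparing areas bounds the number of such $v$ independently of $g$. Moreover $t\leq d(0,g\cdot0)+R$, so the fiber is found by a finite search.
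\end{proof}

\section{From stack machines to SFTs}\label{sec:tiles}

In this section we fix our terminology and prove Theorem~\ref{thm:tiles}.

\subsection{Medvedev degrees and shift spaces}

Let $X$ and $Y$ be sets of infinite sequences over finite alphabets. They have the same Medvedev degree if there are maps $X\to Y$ and $Y\to X$, each computed by a Turing machine that receives its argument as an oracle. A set $P\subset\{0,1\}^{\NN}$ is $\Pi_1^0$ if there is a decidable set of words $W$ such that $P$ consists of the sequences all of whose nonempty prefixes are in $W$.

For a finite set $A$, a subset $X\subset A^G$ is a \define{$G$-SFT} if there are a finite set $S\subset G$ and a set of allowed patterns in $A^S$ such that $x\in X$ exactly when $(x(gs))_{s\in S}$ is allowed for all $g\in G$. Its degree is defined through the identification of $G$ with $\NN$.

\subsection{Stack machines}

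\begin{definition}
A \define{stack machine} consists of finitely many stacks, each stack $j$ having a nonempty finite alphabet $\Sigma_j$, and a finite directed multigraph. The vertices of the graph are called \define{states} and its edges \define{instructions}. Every instruction carries one operation, $\push_j(\sigma)$ or $\pop_j(\sigma)$, where $j$ is a stack and $\sigma\in\Sigma_j$.

A stack holds a finite or infinite word, read from the top. The operation $\push_j(\sigma)$ puts $\sigma$ on top of stack $j$. The operation $\pop_j(\sigma)$ is possible only if $\sigma$ is on top of stack $j$, and removes it. A \define{run} is an infinite path $e_0e_1\dots$ in the graph whose operations can be performed in order from some initial contents of the stacks.
\end{definition}

Runs can be recognized without reference to the initial contents. Fix an infinite path $e_0e_1\dots$ and a stack $j$, and let $\sigma_t$ be the symbol named by $e_t$. Define the set $L_t\subset\{0,\dots,t-1\}$ of \define{pending pushes} by $L_0=\varnothing$ and
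\[
L_{t+1}=\begin{cases}
L_t\cup\{t\}&\text{if $e_t$ is a push on stack $j$,}\\
L_t\setminus\{\max L_t\}&\text{if $e_t$ is a pop on stack $j$ and $L_t\neq\varnothing$,}\\
L_t&\text{otherwise.}
\end{cases}
\]
The path is a run if and only if, for every stack $j$,
\begin{equation}\label{eq:match}
\sigma_t=\sigma_{\max L_t}\quad\text{whenever $e_t$ is a pop on stack $j$ and $L_t\neq\varnothing$.}
\end{equation}
Indeed, such a pop finds on top the symbol pushed at time $\max L_t$. The remaining pops all succeed if the stack initially holds the symbols they ask for, in order.

\subsection{Tiles for a stack machine}

Fix a stack machine $M$. We regard the symbols of $\Sigma_j$ as opening brackets, and add a closing bracket $\cl$ and a blank $\bl$. A \define{tile} consists of an instruction $e$ and, for each stack $j$, three symbols $c_j,\ell_j,r_j\in\Sigma_j\cup\{\cl,\bl\}$. We call $c_j$ the \define{mark}. The symbols $\ell_j$ and $r_j$ will record the nearest nonblank marks to the left and to the right. A tile is \define{innermost} for $j$ if either $c_j\in\Sigma_j$ and $r_j=\cl$, or $c_j=\cl$ and $\ell_j\in\Sigma_j$.

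\begin{definition}
A \define{tiling} of a grid $V$ assigns a tile to each $v\in V$ so that the following rules hold for all $v$ and $j$.
\begin{enumerate}[label=(T\arabic*)]
\item $e(va)=e(v)$, and $e(vb)$ starts at the state where $e(v)$ ends.
\item $\ell_j(va)$ equals $c_j(v)$ if this mark is nonblank, and $\ell_j(v)$ otherwise. Likewise, $r_j(v)$ equals $c_j(va)$ if this mark is nonblank, and $r_j(va)$ otherwise.
\item The three marks below $v$ are
\[
\bigl(c_j(vb),c_j(vba),c_j(vba^2)\bigr)=\begin{cases}
(c_j(v),\sigma,\cl)&\text{if $e(v)$ carries $\push_j(\sigma)$,}\\
(\bl,\bl,\bl)&\text{if $e(v)$ is a pop on $j$ and $v$ is innermost for $j$,}\\
(c_j(v),\bl,\bl)&\text{otherwise.}
\end{cases}
\]
\item If $e(v)$ carries $\pop_j(\sigma)$ and $v$ is innermost for $j$, then $c_j(v)\in\{\sigma,\cl\}$.
\end{enumerate}
\end{definition}

\begin{example}
Starting from a blank row, push $\sigma$, push $\tau$, and then pop $\tau$. One period of the resulting marks is shown below. The new vertices of the last row are blank and are not drawn.
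\[
\begin{array}{l@{\qquad}ccccccccc}
\text{after }\push(\sigma)&\bl&&&\sigma&&&\cl&&\\
\text{after }\push(\tau)&\bl&\tau&\cl&\sigma&\tau&\cl&\cl&\tau&\cl\\
\text{after }\pop(\tau)&\bl&\bl&\bl&\sigma&\bl&\bl&\cl&\bl&\bl
\end{array}
\]
\end{example}

\begin{proposition}\label{prop:tiles}
In any tiling of a grid $V$, the sequence $(e(vb^t))_{t\in\NN}$ is a run of $M$ for every $v\in V$. Conversely, there is an algorithm which turns every run of $M$ into a tiling of $\DD$.
\end{proposition}

\begin{proof}
Take a tiling of $V$ and $v\in V$. We call $vb^ta^n$ \emph{position $n$ of row $t$}, for $t,n\in\NN$. By the grid relation, the three vertices below it are positions $3n$, $3n+1$ and $3n+2$ of row $t+1$. By (T1), all of row $t$ carries the same instruction $e_t$, and $e_0e_1\dots$ is a path. Fix a stack $j$ and drop it from the notation.

Say that position $n$ of row $t$ is \emph{born at time $s$}, where $0\leq s<t$, if $n=3^{t-s-1}m$ with $3\nmid m$. Every position not divisible by $3^t$ has exactly one birth time. Position $3n$ of row $t+1$ inherits the birth time of position $n$ of row $t$, while positions $3n+1$ and $3n+2$ are born at time $t$. Call row $t$ \emph{correct} if, for all $s<t$ and all $m$ not divisible by $3$, its mark at position $3^{t-s-1}m$ is
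\begin{equation}\label{eq:row}
\begin{cases}
\sigma_s&\text{if $s\in L_t$ and $m\equiv1\pmod 3$,}\\
\cl&\text{if $s\in L_t$ and $m\equiv2\pmod 3$,}\\
\bl&\text{if $s\notin L_t$.}
\end{cases}
\end{equation}
Nothing is required at the multiples of $3^t$. In particular, row $0$ is correct.

Suppose that row $t$ is correct and $L_t\neq\varnothing$. Put $s=\max L_t$. All nonblank marks of the row are at multiples of $3^{t-s-1}$, and the marks at these multiples read
\[
{*}\ \ \sigma_s\ \ \cl\ \ {*}\ \ \sigma_s\ \ \cl\ \ {*}\ \ \sigma_s\ \ \cl\ \ \cdots,
\]
where each $*$ stands for some mark, possibly blank. By (T2), the displayed brackets are innermost. Every $*$ after the first has $\ell=\cl$ and $r=\sigma_s$, so it is not innermost. Therefore
\begin{equation}\label{eq:inner}
\text{a position $n>0$ of row $t$ is innermost if and only if it is born at time $\max L_t$.}
\end{equation}

We now check, using (T3), that if row $t$ is correct then so is row $t+1$. A push on $j$ keeps the old marks and writes $\sigma_t$ and $\cl$ at the positions born at time $t$. A pop on $j$ with $L_t\neq\varnothing$ erases, among the positions $n>0$, exactly those born at time $\max L_t$, and leaves the new positions blank. A pop on $j$ with $L_t=\varnothing$ finds all positions with a birth time blank, and creates no nonblank mark. An operation on another stack keeps the old marks and leaves the new positions blank. Hence all rows are correct. Now (T4) and~\eqref{eq:inner} give~\eqref{eq:match}, so the path is a run.

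Conversely, let $e_0e_1\dots$ be a run. Give $(t,n)\in\DD$ the instruction $e_t$. For each stack, give it the mark~\eqref{eq:row} if $n\neq0$ and a blank if $n=0$; note that~\eqref{eq:row} has period $3^t$. Let $\ell$ and $r$ be the nearest nonblank marks strictly to the left and to the right in the cyclic row, or $\bl$ if the whole row is blank. All of this is computable from the run, and (T1) and (T2) hold. Position $0$ is blank and hence never innermost. The cases listed in the previous paragraph therefore verify (T3), and (T4) follows from~\eqref{eq:match} and~\eqref{eq:inner}.
\end{proof}

\subsection{Transference to the group}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
Take $F$, $N$ and $\rho$ from Lemma~\ref{lem:rho}. A \emph{pointer} is an element of $F\times\{1,\dots,N\}$. Let $A$ be the set of lists of at most $N$ entries, where an entry consists of a tile and two pointers. For $x\in A^G$ put
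\[
V_x=\{(g,i):g\in G,\ 1\leq i\leq\text{length of }x(g)\}.
\]
The $i$-th entry of $x(g)$ assigns a tile to $(g,i)$. If its pointers are $(f',i')$ and $(f'',i'')$, we set $(g,i)a=(gf',i')$ and $(g,i)b=(gf'',i'')$. Let $X$ be the set of all $x\in A^G$ such that:
\begin{itemize}
\item $a$ and $b$ map $V_x$ into itself and make it a grid;
\item the tiles form a tiling of this grid;
\item for every $g\in G$, some element of $gF$ carries a nonempty list.
\end{itemize}
These conditions can be checked on the patterns $(x(gs))_{s\in F^4}$, so $X$ is a $G$-SFT.

Given $x\in X$, we find a vertex $v=(g,1)\in V_x$ with $g\in F$ and follow the pointers to compute $(e(vb^t))_{t\in\NN}$. This is a run by Proposition~\ref{prop:tiles}.

Given a run, the same proposition computes a tiling of $\DD$. Identify the $i$-th element of $\rho^{-1}(g)$, in lexicographic order, with $(g,i)$. By Lemma~\ref{lem:rho}(1) and (3), the maps $a$ and $b$ of $\DD$ are then described by pointers, and we can compute a configuration $x\in A^G$ for which $V_x$ is the tiled grid $\DD$. By Lemma~\ref{lem:rho}(2), it belongs to $X$.
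\end{proof}

\section{The Medvedev degrees of stack machines}\label{sec:hanoi}

It remains to prove Theorem~\ref{thm:hanoi}. Fix a $\Pi_1^0$ set $P$, defined by a decidable set of words $W$.

\subsection{A machine with an initial configuration}

Consider a Turing machine which starts on a blank tape and repeats the following forever: it chooses a bit, and halts if the word formed by the bits chosen so far is not in $W$. The choice of the bit is its only nondeterminism. By keeping the two halves of the tape on two stacks, above end markers pushed at the start, we turn it into a stack machine $K$ with an initial state $q_0$.

A path of $K$ is \define{proper} if it starts at $q_0$ and can be executed from empty stacks. Let $Y$ be the set of infinite proper paths. Reading off the chosen bits is a bijection $Y\to P$ which is computable in both directions. It is therefore enough to construct $M$ so that $\Run(M)$ has the degree of $Y$.

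The machine $M$ will test finite paths of $K$ on stacks which are already in use, and it has to leave these stacks as it found them. For this purpose we add a new symbol $\#$ to the stack alphabets of $K$.

\begin{definition}
To \define{try} an instruction of $K$ is to perform its operation, except that a push may be omitted if its stack has $\#$ on top. Let $w$ be a finite path starting at $q_0$. A \define{trial} of $w$ pushes $\#$ on every stack of $K$ and then successfully tries the instructions of $w$ in order. The trial is \define{clean} if it ends with $\#$ on top of every stack.
\end{definition}

No instruction of $K$ pushes or pops $\#$. Thus a trial never reaches below its markers, and popping the markers after a clean trial restores the stacks.

\begin{lemma}\label{lem:trial}
A path which has a trial is proper. Every finite proper path has a clean trial.
\end{lemma}

\begin{proof}
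Compare a trial with the true execution of the path from empty stacks. By induction, the word above the marker in each stack is a top segment of the true contents. Indeed, a push which is performed adds the same symbol to both, and a push is omitted only when this word is empty. A pop which succeeds in the trial removes a symbol of this word, so it also succeeds in the true execution. Hence the path is proper.

Given a finite proper path, omit exactly the pushes whose symbols are never popped in its true execution. These symbols always lie below all the others. By induction, the word above the marker consists of the symbols of the true stack which are still to be popped. It is empty whenever a push is to be omitted, and it is empty at the end.
\end{proof}

\subsection{The Tower of Hanoi machine}

The machine $M$ has three kinds of stacks.
\begin{itemize}
\item The \define{work stacks} are the stacks of $K$, with the extra symbol $\#$.
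\item Three \define{pegs}, indexed by $\ZZ/3\ZZ$, hold \define{discs}. A disc is an instruction of $K$ together with a color, white or black.
\item The \define{agenda} holds \define{tasks}. A task is a pair $(i,q)$ of a peg and a state of $K$.
\end{itemize}
A black disc signals the bottom of a tower. The task $(i,q)$ records that a trial was interrupted in state $q$ and that its next instruction is on peg $i$.

For distinct pegs $i,i'$ and a state $q$ of $K$, let $\Move(i,i',q)$ be the following procedure.
\begin{enumerate}[label=(M\arabic*)]
\item Pop a disc from peg $i$. Its instruction $e$ must start at $q$. Push the disc on peg $i'$ with its color reversed.
\item Try $e$ on the work stacks.
\item If the popped disc was white, push the task $(i,q')$, where $q'$ is the state at which $e$ ends. If it was black, pop $\#$ from every work stack.
\end{enumerate}
The machine remembers a \define{current peg} $p$ and alternates between two kinds of \define{moves}.
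\begin{itemize}
\item \define{Opening move.} Push $\#$ on every work stack, do $\Move(p,p+1,q_0)$, and make $p+1$ the current peg.
\item \define{Resuming move.} Pop a task $(i,q)$, which must satisfy $i\neq p$. Do $\Move(i,i',q)$, where $i'$ is the peg different from $i$ and $p$. The current peg is still $p$.
\end{itemize}
A resuming move never touches the current peg.

Formally, $M$ has six main states, which record $p$ and the kind of the next move. A move is a fixed finite sequence of operations once we specify its main state, the task and disc that it pops, and whether it omits a push. An omission is implemented by popping $\#$ and pushing it back. For each of these finitely many possibilities, we join the appropriate main states by a path of new states which carries these operations. This defines a stack machine. After a bounded number of instructions, each of its runs reaches a main state, and from then on it is a sequence of moves.

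\begin{definition}
For $n\geq1$, the top $n$ discs of a peg form an \define{$n$-tower} if the upper $n-1$ of them are white. The \define{color} of the tower is that of its lowest disc. Its \define{word} is the sequence of its instructions, read from the top. We say that $M$ is \define{ready} for the tower if the tower is on the current peg and $M$ is about to make an opening move.
\end{definition}

\begin{lemma}\label{lem:hanoi}
Suppose that $M$ is ready for an $n$-tower with word $w$ on peg $p$. The remaining contents of the stacks are arbitrary.
\begin{enumerate}
\item Any $2^n-1$ moves from this position carry the tower to peg $p-(-1)^n$, which becomes the current peg, and reverse the color of its lowest disc. They have no other net effect on the pegs. The lowest disc is moved only in move number $2^{n-1}$.
\item The net effect of these moves on the work stacks and the agenda is that of a trial of $w$, followed by \textup{(M3)} for the lowest disc with $i=p$. Conversely, every trial of $w$ after which this step is possible arises from some $2^n-1$ moves.
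\item The machine can make $2^n-1$ moves if and only if $w$ is a proper path. If the tower is black, these moves leave the work stacks and the agenda as they were.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$, item (3) follows from (2) and Lemma~\ref{lem:trial}, because (M3) is always possible for a white disc, and is possible for a black disc exactly when the trial is clean. We prove (1) and (2) by induction. For $n=1$ they restate the definition of an opening move.

Consider an $(n+1)$-tower with word $we$ on peg $p$. The other two pegs are $p'=p-(-1)^n$ and $p''=p+(-1)^n$. The upper $n$ discs form a white $n$-tower with word $w$. We split a sequence of $2^{n+1}-1$ moves into three parts.

By induction, the first $2^n-1$ moves carry this $n$-tower to $p'$, turn it black, and make $p'$ the current peg. They perform a trial of $w$ and push the task $(p,q)$, where $q$ is the state at which $w$ ends.

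Move number $2^n$ is a resuming move. It must pop the task $(p,q)$, so it does $\Move(p,p'',q)$. Thus it carries the lowest disc to $p''$ and reverses its color, checks that $we$ is a path, extends the trial of $w$ to a trial of $we$, and performs (M3).

Now $M$ is ready for the black $n$-tower on $p'$. By induction, the last $2^n-1$ moves turn this tower white and carry it to $p'-(-1)^n=p''$, where it lands on the lowest disc. By (3) for $n$, they have no net effect on the work stacks or the agenda. Since $p''=p-(-1)^{n+1}$, this proves (1) and the first half of (2).

Conversely, take a trial of $we$ after which (M3) is possible. By induction, the first part can produce its restriction to $w$. The middle move can then complete the trial and perform (M3). The last part is possible by (3) for $n$, since $w$ is proper by Lemma~\ref{lem:trial}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hanoi}}

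The theorem follows from the next two lemmas, since $Y$ has the degree of $P$.

\begin{lemma}\label{lem:decode}
There is a computable map $\Run(M)\to Y$.
\end{lemma}

\begin{proof}
Take a run and discard its instructions before the first opening move. Fix stack contents from which the rest can be executed. We may assume that they are infinite, by adding symbols at the bottom. We define $t_1\leq t_2\leq\cdots$ so that after $t_n$ moves the machine is ready for an $n$-tower, whose word we call $w_n$. The top disc of a peg is a $1$-tower, so we take $t_1=0$.

Suppose that $t_n$ has been defined. If its $n$-tower is white, then it forms an $(n+1)$-tower together with the disc below it, and we put $t_{n+1}=t_n$. If it is black, then by Lemma~\ref{lem:hanoi}(1), after $2^n-1$ further moves it is white and lies on the current peg. The following move is a resuming move and does not touch it. After that move, $M$ is ready for the $(n+1)$-tower formed by this tower and the disc below it, and we put $t_{n+1}=t_n+2^n$.

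In both cases $w_{n+1}$ extends $w_n$. The run is infinite, so every $w_n$ is proper by Lemma~\ref{lem:hanoi}(3). Hence the words $w_n$ are the prefixes of a path $y\in Y$.

The lowest disc of the $n$-th tower is the disc popped in move number $t_n+2^{n-1}$, and the run names this disc. Its instruction is the $n$-th letter of $y$, and its color determines $t_{n+1}$. Thus $y$ is computed from the run alone.
\end{proof}

\begin{lemma}\label{lem:encode}
There is a computable map $Y\to\Run(M)$.
\end{lemma}

\begin{proof}
Given $y=e_1e_2\ldots\in Y$, fill peg $0$ with white discs carrying $e_1,e_2,\dots$ from the top, and leave the other stacks empty. Start with an opening move and current peg $0$. Then $M$ is ready for a white $n$-tower for every $n$. We compute the first $2^n-1$ moves by induction on $n$, in such a way that the trial of $e_1\dots e_n$ in Lemma~\ref{lem:hanoi}(2) omits no push.

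The first move performs $e_1$. After $2^n-1$ moves, the work stacks hold above their markers the true contents of the stacks of $K$ after $e_1\dots e_n$. The agenda holds the task $(0,q)$, where $q$ is the state at which $e_n$ ends. Peg $0$ is not the current peg, and its top disc carries $e_{n+1}$. As $y$ is proper, the resuming move can be made, with $e_{n+1}$ performed in full.

Now $M$ is ready for a black $n$-tower with the proper word $e_1\dots e_n$. By Lemma~\ref{lem:hanoi}(3) it can make $2^n-1$ further moves, and they leave the work stacks and the agenda as they were. We find such moves by a finite search. This completes the induction, and the moves so obtained form a run.
\end{proof}

\begin{remark}
The SFT obtained from Theorems~\ref{thm:tiles} and~\ref{thm:hanoi} is computed from an algorithm deciding $W$, and it is empty exactly when $P$ is. So the argument also reproves that the domino problem is undecidable on hyperbolic surface groups~\cite{ABM}, without appealing to Hooper's theorem.
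\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
J.-P. Allouche and J. Shallit.
The Tower of Hanoi and finite automata.
arXiv:0905.0015.

\bibitem{Alperin}
R. C. Alperin.
An elementary account of Selberg's lemma.
\emph{Enseign. Math.}, 33:269--273, 1987.

\bibitem{ABM}
N. Aubrun, S. Barbieri, and E. Moutot.
The domino problem is undecidable on surface groups.
In \emph{Mathematical Foundations of Computer Science (MFCS 2019)}. arXiv:1811.08420.

\bibitem{BCV}
S. Barbieri and N. Carrasco-Vargas.
Medvedev degrees of subshifts on groups.
arXiv:2406.12777.

\bibitem{BCT}
S. Barbieri, N. Carrasco-Vargas, and P. Toussaint.
Medvedev degrees of SFTs on cocompact Fuchsian groups.
arXiv:2609.04353, 2026.

\bibitem{Beardon}
A. F. Beardon.
\emph{The Geometry of Discrete Groups}.
Graduate Texts in Mathematics 91. Springer, 1983.

\bibitem{BH}
M. R. Bridson and A. Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}.
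Springer, 1999.

\bibitem{COT}
J. Cassaigne, N. Ollinger, and R. Torres-Avil\'es.
A small minimal aperiodic reversible Turing machine.
\emph{J. Comput. System Sci.}, 84:288--301, 2017.

\bibitem{Cohen}
D. B. Cohen.
The large scale geometry of strongly aperiodic subshifts of finite type.
\emph{Adv. Math.}, 308:599--626, 2017.

\bibitem{GS}
C. Goodman-Strauss.
A hierarchical strongly aperiodic set of tiles in the hyperbolic plane.
\emph{Theoret. Comput. Sci.}, 411:1085--1093, 2010.

\bibitem{Hooper}
P. K. Hooper.
The undecidability of the Turing machine immortality problem.
\emph{J. Symbolic Logic}, 31:219--234, 1966.

\bibitem{JeandelImmortal}
E. Jeandel.
On immortal configurations in Turing machines.
In \emph{Computability in Europe (CiE 2012)}, pages 334--343. Springer, 2012.

\bibitem{JeandelTL}
E. Jeandel.
Translation-like actions and aperiodic subshifts on groups.
arXiv:1508.06419.

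\bibitem{Kari}
J. Kari.
The tiling problem revisited.
In \emph{Machines, Computations, and Universality (MCU 2007)}, pages 72--79. Springer, 2007.

\bibitem{Margenstern}
M. Margenstern.
The domino problem of the hyperbolic plane is undecidable.
\emph{Theoret. Comput. Sci.}, 407:29--84, 2008.

\bibitem{Robinson}
R. M. Robinson.
Undecidability and nonperiodicity for tilings of the plane.
\emph{Invent. Math.}, 12:177--209, 1971.

\bibitem{Simpson}
S. G. Simpson.
Medvedev degrees of two-dimensional subshifts of finite type.
\emph{Ergodic Theory Dynam. Systems}, 34:679--688, 2014.

\end{thebibliography}

\end{document}
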